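\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of an explicit Korobov--Vinogradov zero-free region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $\zeta(\sigma+it)\ne0$ whenever $\abs{t}\ge3$ and $\sigma\ge 1-1/(55.1(\log\abs{t})^{2/3}(\log\log\abs{t})^{1/3})$.
This contains the main theorem of Mossinghoff, Trudgian and Yang, where the constant is $55.241$.
We pass from upper bounds for $\zeta$ to the zero-free region through one exact identity, in which the nearby zeros all contribute with the same sign.
This removes the need for explicit zero-counting estimates, auxiliary zero-free regions and computer-generated trigonometric polynomials.
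\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$, and let $\rho=\beta+i\gamma$ denote a non-trivial zero of the Riemann zeta-function $\zeta(s)$.
The work of Korobov \cite{Korobov} and Vinogradov \cite{Vinogradov} shows that, for some constant $C$, the zeta-function does not vanish when
\begin{equation}\label{KV}
\sigma\ge1-\frac{1}{C(\log\abs{t})^{2/3}(\log\log\abs{t})^{1/3}},\qquad \abs{t}\ge3.
\end{equation}
One first bounds $\abs{\zeta(s)}$ by means of exponential sums, and then converts this bound into information about zeros.
Our subject is the second step.

In 2002 Ford \cite{FordZ} obtained $C=57.54$, starting from his own bound \cite{FordV} for $\abs{\zeta(s)}$.
Starting from the same bound, Mossinghoff, Trudgian and Yang \cite[Thm.~1.1]{MTY} reached $C=55.241$.
Their proof treats four ranges of $t$.
It uses the verification of the Riemann hypothesis (RH) up to $3\cdot10^{12}$, then a region of classical shape found by a numerical iteration, then an intermediate region, and finally Ford's argument with a trigonometric polynomial of degree $40$ found by simulated annealing.
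Bellotti \cite{Bellotti} later sharpened the bound for $\abs{\zeta(s)}$ and obtained $C=53.989$ by the same method, and the value $C=51.34$ from Yang's thesis is reported in \cite{BTY}.

Far stronger statements have appeared in 2026.
A preprint of OpenAI \cite{OpenAI} gives the zero-free half-plane $\sigma>7/8$, Ji \cite{Ji} has a shorter argument for $\sigma>599/600$, and a machine-checked proof of RH has been announced (see the account in \cite[\S4]{Criteria}).
These works rest on the theory of automorphic forms, and we use none of them.
Our aim is a simple proof of the theorem in \cite{MTY}, which we obtain with a slightly better constant.

\begin{theorem}\label{Main}
If $\abs{t}\ge3$ and
\[
\sigma\ge1-\frac{1}{55.1(\log\abs{t})^{2/3}(\log\log\abs{t})^{1/3}},
\]
then $\zeta(\sigma+it)\ne0$.
\end{theorem}

The argument of \cite{FordZ,MTY} joins two formulas: a Jensen-type formula for $\zeta'/\zeta$ on a strip, and Heath-Brown's smoothed explicit formula \cite{HB}.
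These weight the zeros differently, and much of the work goes into bounding the discrepancy.
Our proof is shorter for the following reasons.
\begin{itemize}
\item A single identity, Lemma~\ref{lemDetector}, replaces both formulas. There is no discrepancy, so we need no explicit estimate for $N(T)$ or for the number of zeros near $1+it$.
\item The resulting inequality, Lemma~\ref{lemMain}, is effective for all $t>10^5$. Two substitutions into it prove the theorem, with no classical or intermediate region.
\item The trigonometric polynomial is $2(1+\cos\theta)^2(1+4\cos\theta)^2$ and the smoothing function is a quintic. Every numerical step can be checked on a pocket calculator.
\end{itemize}

Apart from textbook facts, we quote three results: Ford's bound for $\abs{\zeta(s)}$, a van der Corput bound on the line $\sigma=5/6$ due to Yang \cite{Yang}, and RH up to height $10^5$.
The second takes the place of the sub-Weyl bound on $\sigma=1/2$ quoted in \cite{MTY}.
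It appeared after that paper, and it is part of the reason that a polynomial of degree $4$ is enough.

Section~\ref{secPrelims} states the quoted results.
Section~\ref{secLemmas} proves the identity and the inequality, and Section~\ref{secProof} deduces Theorem~\ref{Main}.
Section~\ref{secFuture} notes where there is room for improvement.

\section{Preliminaries}\label{secPrelims}

\subsection{Bounds on $\zeta(s)$ in the critical strip}
Ford \cite[Thm.~1]{FordV} proved that
\begin{equation}\label{ford}
\abs{\zeta(\sigma+it)}\le76.2\,t^{4.45(1-\sigma)^{3/2}}(\log t)^{2/3},\qquad t\ge3,\quad \tfrac12\le\sigma\le1.
\end{equation}
The case $k=5$ of Yang \cite[Thm.~1.1]{Yang} is
\begin{equation}\label{yang}
\abs{\zeta(\tfrac56+it)}\le1.546\,t^{1/30}\log t,\qquad t\ge3.
\end{equation}
We also use a trivial bound.
The formula $\zeta(s)=s/(s-1)-s\int_1^\infty\{x\}x^{-s-1}\dd x$ gives
\begin{equation}\label{trivial}
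\abs{\zeta(\sigma+iy)}\le\frac{\abs{\sigma+iy}}{\sigma(1-\sigma)}\le\frac{\sqrt{1+4y^2}}{1-\sigma}\le\frac{e^{2y^2}}{1-\sigma},\qquad y\in\mathbb{R},\quad\tfrac12\le\sigma<1.
\end{equation}

\subsection{The trigonometric polynomial}
We take
\begin{equation}\label{poly}
\begin{split}
47+80\cos\theta+49\cos2\theta&+20\cos3\theta+4\cos4\theta\\
&=2(1+\cos\theta)^2(1+4\cos\theta)^2\ge0.
\end{split}
\end{equation}
Up to a constant factor, this belongs to the family $(a_1+\cos\theta)^2(a_2+\cos\theta)^2$ used in \cite{HB} and \cite{FordZ}.

\subsection{Zeros of $\zeta(s)$}
Zeros are always counted with multiplicity.
They are symmetric about the real axis and satisfy $\abs{\gamma}>14$, and those with $\abs{\gamma}\le10^5$ have $\beta=1/2$; see \cite{LRW} for a much longer range.
By \cite[Ch.~12]{Davenport} we have $\sum_\rho\beta/\abs{\rho}^2=0.0230\ldots$\,.
Since $\gamma^{-2}\le2.02\beta/\abs{\rho}^2$ when $\beta\ge1/2$, it follows that
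\begin{equation}\label{zerosum}
\sum_{\beta\ge1/2}\frac1{\gamma^2}<\frac1{20}.
\end{equation}
Finally, by \cite[Ch.~17]{Davenport} there is a sequence of heights $H\to\infty$ along which
\begin{equation}\label{heights}
\frac{\zeta'}{\zeta}(\sigma\pm iH)\ll\log^2H,\qquad -1\le\sigma\le2.
\end{equation}
Integration from $\sigma=2$ gives the same bound for $\log\abs{\zeta(\sigma\pm iH)}$.

\section{Required lemmas}\label{secLemmas}

In this section $Q>0$, $\eta$ and $\lambda$ are any numbers with
\begin{equation}\label{params}
\frac{60}{Q}\le\eta\le\frac16,\qquad0\le\lambda\le\frac1Q,
\end{equation}
and we put $\alpha:=1-\eta$ and $\delta:=\eta-\lambda$.
Thus $Q\ge360$ and $\delta\ge59/Q\ge59\lambda$.
In the application, $1/Q$ is the width of the desired region, $\zeta$ is bounded on the line $\sigma=\alpha$, and the relevant zeros have $\beta\le1-\lambda=\alpha+\delta$.

Following Heath-Brown \cite{HB}, we smooth with an autocorrelation, but we replace his optimal cosine arch by the parabola $g(x):=\max\{0,x(1-x)\}$.
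Let
\[
w(v):=30\int_{-\infty}^\infty g(x)g(x+v)\dd x.
\]
This function is even and non-negative, it vanishes for $\abs{v}\ge1$, and its Fourier transform $30\abs{\widehat g}^2$ is non-negative.
On $[0,1]$ we have
\[
w(v)=(1-v)^3(1+3v+v^2)=1-5v^2+5v^3-v^5.
\]
Hence $w\in C^2(\mathbb{R})$ and $\abs{w''}\le10$, and $w$ decreases from $1$ to $0$ on $[0,1]$, where $w'(v)=-5v(1-v)^2(2+v)$.
Also
\begin{equation}\label{moments}
\int_0^1w(v)\dd v=\frac5{12},\qquad\int_0^1vw(v)\dd v=\frac3{28},\qquad\int_0^1e^vw(v)\dd v=30e-81.
\end{equation}

The proof is built on the kernel
\begin{equation}\label{Kdef}
K(x,y):=\int_0^Qw(u/Q)\,\frac{\sinh xu}{\sinh\delta u}\,\cos yu\dd u,\qquad k(y):=\frac{\delta}{\pi}K_x(0,y),
\end{equation}
where subscripts denote partial derivatives.
The function $K$ is even in $y$, and it is harmonic because $\sinh xu\cos yu$ is harmonic for each $u$.
The factor multiplying $\cos yu$ is an even $C^2$ function of $u$ with compact support.
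Two integrations by parts therefore give
\begin{equation}\label{decay}
K,\;K_x,\;K_y\ll_{Q,\delta}(1+\abs{y})^{-2},\qquad0\le x\le2.
\end{equation}
For $u>0$, Fourier inversion gives
\begin{equation}\label{inversion}
\begin{split}
\int_{-\infty}^\infty K(x,y)\cos yu\dd y&=\pi w(u/Q)\frac{\sinh xu}{\sinh\delta u},\\
\int_{-\infty}^\infty K_x(x,y)\cos yu\dd y&=\pi w(u/Q)\frac{u\cosh xu}{\sinh\delta u}.
\end{split}
\end{equation}

We divide by $\sinh\delta u$ in order to make $K$ non-negative across a strip.
The analogous division by a hyperbolic cosine is familiar from the discriminant bounds of Odlyzko and Poitou \cite{Poitou}, and an approximate form of it is applied to the classical zero-free region in \cite{BTY}.

\begin{lemma}[Positivity]\label{lemPos}
We have $K(x,y)\ge0$ for $0\le x\le\delta$ and all real $y$. Moreover,
\[
k(y)\ge0,\qquad\int_{-\infty}^\infty k(y)\dd y=1,\qquad\int_{-\infty}^\infty y^2k(y)\dd y\le\frac{\delta^2}2.
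\]
\end{lemma}
\begin{proof}
We have $K(0,y)=0$, and $K(\delta,y)\ge0$ because $w$ has a non-negative Fourier transform.
By \eqref{decay} and the minimum principle, $K\ge0$ between these two lines.
It follows that $K_x(0,y)\ge0$.
By \eqref{inversion},
\[
\int_{-\infty}^\infty k(y)\cos yu\dd y=w(u/Q)\frac{\delta u}{\sinh\delta u}=1-\Big(\frac{\delta^2}6+\frac5{Q^2}\Big)u^2+O(u^3)
\]
as $u\to0^+$.
Thus $\int k=1$, and Fatou's lemma applied to $2u^{-2}(1-\cos yu)k(y)$ shows that $\int y^2k\le\delta^2/3+10/Q^2\le\delta^2/2$.
\end{proof}

For real $\tau$, define the finite sum
\[
S(\tau):=\sum_{n\ge2}\frac{\Lambda(n)}{n^{\alpha}}\,\frac{w((\log n)/Q)}{2\sinh(\delta\log n)}\,\cos(\tau\log n).
\]
The next lemma is a form of Selberg's convolution formula for $\log\zeta$ (see Tsang \cite[Lemma~5]{Tsang}), and we prove it directly.
It plays the part of Ford's zero-detector \cite[Lemma~2.2]{FordZ}, whose $\cosh^{-2}$ kernel is the limit of $k$ as $Q\to\infty$.

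\begin{lemma}[Zero-detector]\label{lemDetector}
For every real $\tau$,
\[
S(\tau)=K(\eta,\tau)-\sum_{\beta>\alpha}K(\beta-\alpha,\gamma-\tau)+\frac1{2\delta}\int_{-\infty}^\infty k(y)\log\abs{\zeta(\alpha+i\tau+iy)}\dd y.
\]
\end{lemma}
\begin{proof}
Put $U(s):=\log\abs{\zeta(s)}$ and $V(\sigma+iy):=K(\sigma-\alpha,y-\tau)$.
Let $\mathcal{R}$ be the open rectangle $\alpha<\sigma<2$, $\abs{y}<H$, with $H$ as in \eqref{heights}.
The function $V$ is harmonic, and $U$ is harmonic apart from logarithmic singularities at the zeros and the pole.
Green's identity, with $\partial_\nu$ the outward normal derivative, gives
\begin{equation}\label{green}
\int_{\partial\mathcal{R}}(V\partial_\nu U-U\partial_\nu V)\,\abs{\mathrm{d}s}=2\pi\sum_{\rho\in\mathcal{R}}V(\rho)-2\pi V(1).
\end{equation}
Zeros on the left edge contribute nothing: $V$ vanishes on that edge, so the integral over an indentation of radius $r$ is $O(r\log(1/r))$.

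Let $H\to\infty$.
The sum over zeros converges absolutely by \eqref{zerosum} and \eqref{decay}, and the horizontal edges contribute $O(H^{-2}\log^2H)$.
On the right edge we integrate the series $U(\sigma+iy)=\sum_{n\ge2}\Lambda(n)n^{-\sigma}\cos(y\log n)/\log n$ and its derivative term by term.
With $x=2-\alpha$ and $u=\log n$, formula \eqref{inversion} shows that the $n$th term contributes
\[
-\pi\,\frac{\Lambda(n)}{n^2}\,w(u/Q)\,\frac{\sinh xu+\cosh xu}{\sinh\delta u}\,\cos\tau u.
\]
Since $e^{xu}=n^{2-\alpha}$, these terms sum to $-2\pi S(\tau)$.
On the left edge the integrand is $(\pi/\delta)k(y-\tau)U(\alpha+iy)$.
Its positive part is integrable over $\mathbb{R}$ by \eqref{trivial} and Lemma~\ref{lemPos}.
So is its negative part, because every other term in \eqref{green} has a finite limit.
Dividing \eqref{green} by $2\pi$ and noting that $V(1)=K(\eta,\tau)$, we obtain the lemma.
\end{proof}

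We need three estimates for $K$, which will handle the distant zeros, the pole, and one hypothetical zero close to the $1$-line.

\begin{lemma}\label{lemSize}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $\abs{K(x,y)}\le y^{-2}$ for $\delta\le x\le\eta$ and $y\ne0$.
\item[(b)] $K(\eta,0)\le(30e-81)Q+1/(59\delta)$.
\item[(c)] $K(\delta-a,0)\ge5Q/12-aQ^2/8$ for $0\le a\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $c(v):=v\coth v$ satisfies $c''(v)=2(c(v)-1)/\sinh^2v\ge0$.
So $c'$ increases from $0$ to $1$ on $[0,\infty)$, and in particular $c(v)\le1+v$.

(a) Put $R(u):=\sinh xu/\sinh\delta u$. Then
\[
\frac{R'(u)}{R(u)}=\frac{c(xu)-c(\delta u)}u=\int_\delta^xc'(ru)\dd r
\]
is non-decreasing in $u$ and lies in $[0,1/Q]$.
As $R(0)=x/\delta\le60/59$, on $[0,Q]$ we have $0<R\le3$, $0\le R'\le3/Q$ and $R''\ge0$.
The three terms in the second derivative of $h(u):=w(u/Q)R(u)$ therefore give
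\[
\int_0^Q\abs{h''(u)}\dd u\le\frac{30}Q+\frac6Q+\frac3Q<1.
\]
Since $h'(0)=h(Q)=h'(Q)=0$, two integrations by parts in \eqref{Kdef} prove (a).

(b) Since $\lambda\le\delta$, we have
\[
\frac{\sinh\eta u}{\sinh\delta u}=e^{\lambda u}+e^{-\delta u}\,\frac{\sinh\lambda u}{\sinh\delta u}\le e^{u/Q}+\frac\lambda\delta\,e^{-\delta u}.
\]
Now use \eqref{moments}, $w\le1$ and $\lambda/\delta\le1/59$.

(c) By the convexity of $\sinh$ on $[0,\infty)$,
\[
\frac{\sinh((\delta-a)u)}{\sinh\delta u}\ge1-au\coth\delta u\ge1-a\Big(u+\frac1\delta\Big)\ge1-a\Big(u+\frac Q{59}\Big).
\]
Now use \eqref{moments} and $\frac3{28}+\frac5{12\cdot59}<\frac18$.
\end{proof}

We can now show that a zero close to the $1$-line forces $\zeta$ to be large on the line $\sigma=\alpha$.

\begin{lemma}\label{lemMain}
Assume \eqref{params}. Let $\beta_0+it$ be a non-trivial zero with $t>0$, and let $X\ge1/\eta$. Suppose that
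\begin{enumerate}
\item[(i)] every zero with $\abs{\gamma}\le8t$ has $\beta\le1-\lambda$;
\item[(ii)] $1-\beta_0\le\lambda+80/Q^2$;
\item[(iii)] $\abs{\zeta(1-\eta+iy)}\le X$ for $3\le y\le8t$.
\end{enumerate}
Then
\begin{equation}\label{mainineq}
Q\le133+\frac{10.13\log X+3.12\log(1/\eta)+1.2}{\eta}.
\end{equation}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lemDetector} with $\tau=jt$ for $0\le j\le4$, and estimate its three terms.
Recall that $t>14$.

\emph{The integral.}
Put $X_0:=1/\eta$, and $X_j:=X$ for $j\ge1$. For all real $y$,
\[
\log\abs{\zeta(\alpha+ijt+iy)}\le\log X_j+8y^2.
\]
Indeed, if $j\ge1$ and $3\le jt+y\le8t$, this follows from (iii).
In every other case $\abs{jt+y}\le2\abs{y}$, and it follows from \eqref{trivial}.
By Lemma~\ref{lemPos}, the integral term is at most
\[
\frac{\log X_j+4\delta^2}{2\delta}\le\frac{\log X_j}{2\delta}+\frac13.
\]

\emph{The zeros.}
If $\alpha<\beta\le1-\lambda$, then $K(\beta-\alpha,\gamma-jt)\ge0$ by Lemma~\ref{lemPos}.
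We discard all these terms except that of $\beta_0+it$ when $j=1$.
By (i) and (ii) we have $\beta_0-\alpha=\delta-a$ with $0\le a\le80/Q^2<\delta$, so this term is at least $5Q/12-10$ by Lemma~\ref{lemSize}(c).
If $\beta>1-\lambda$, then $\abs{\gamma}>8t$ by (i), and so $\abs{\gamma-jt}\ge\abs{\gamma}/2$.
By Lemma~\ref{lemSize}(a) and \eqref{zerosum}, these zeros together contribute at most $1/5$ in absolute value.

\emph{The pole.}
For $j=0$ we use Lemma~\ref{lemSize}(b).
For $j\ge1$, Lemma~\ref{lemSize}(a) gives $K(\eta,jt)<1/100$.

Since $\frac13+\frac15+\frac1{100}<1$, we have shown that
\begin{align*}
S(0)&\le\frac{\log(1/\eta)}{2\delta}+1+(30e-81)Q+\frac1{59\delta},\\
S(t)&\le\frac{\log X}{2\delta}+1-\frac{5Q}{12}+10,\\
S(jt)&\le\frac{\log X}{2\delta}+1\qquad(j=2,3,4).
\end{align*}
On the other hand, \eqref{poly} gives
\[
47S(0)+80S(t)+49S(2t)+20S(3t)+4S(4t)\ge0.
\]
As $80\cdot\frac5{12}-47(30e-81)=7.5559\ldots$, it follows that
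\[
7.555\,Q\le\frac{153\log X+47\log(1/\eta)+2}{2\delta}+1000.
\]
Hence $(Q-133)\delta\le10.13\log X+3.12\log(1/\eta)+0.2$.
Adding the inequality $(Q-133)\lambda\le1$ and dividing by $\eta=\delta+\lambda$ gives \eqref{mainineq}.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{secProof}

For $y\ge3$ let
\[
q(y):=55.1(\log y)^{2/3}(\log\log y)^{1/3},
\]
and for a zero $\rho$ with $\gamma>0$ let $E(\rho):=1/q(\gamma)-(1-\beta)$.
By symmetry, the theorem asserts that $E(\rho)$ is always negative.
Suppose that it is not.
Like Ford \cite{FordZ}, we work with an extremal counterexample.
Since $E(\rho)\le1/q(\gamma)$, only finitely many zeros have $E(\rho)$ above any given positive number.
So $E$ attains a maximum $E_0\ge0$, say at $\beta_0+it$.
As $q(t)\ge q(3)>2$, we have $\beta_0>1/2$, and therefore $t>10^5$.

Put
\[
L:=\log8t,\qquad\ell:=\log L,\qquad z:=(L/\ell)^{1/3},
\]
and choose
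\[
Q:=q(8t)=55.1\,\ell z^2=55.1\,L/z,\qquad\lambda:=\max\{0,\,1/Q-E_0\}.
\]
Then $0\le\lambda\le1/Q$.
From $t>10^5$ we get $\ell>2.6$, $z>1.73$, $Q>400$ and $L<1.19\log t$.

Every zero with $0<\gamma\le8t$ satisfies $1-\beta\ge1/q(\gamma)-E_0\ge1/Q-E_0$, as well as $1-\beta\ge0$.
This gives hypothesis (i) of Lemma~\ref{lemMain}.
Next, $q(y)/\log y$ decreases for $y\ge e^e$, so $Q/q(t)\le1+\log8/\log t$. Hence
\[
Q^2(1-\beta_0-\lambda)\le Q^2\Big(\frac1{q(t)}-\frac1Q\Big)\le\frac{Q\log8}{\log t}\le\frac{55.1}{1.73}\cdot1.19\cdot2.08<80,
\]
which is hypothesis (ii).
It remains to choose $\eta$ and $X$.

\subsection*{Case 1: $z\le27$}
Take $\eta=1/6$, so that \eqref{params} holds.
By \eqref{yang} we may take $X=1.546\,e^{L/30}L$, which exceeds $1/\eta$.
Since $\log1.546<0.44$ and $\log6<1.8$, inequality \eqref{mainineq} gives
\[
Q\le2.03L+61\ell+201\le2.03L+140\ell.
\]
On dividing by $\ell z^2$ we find that
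\[
55.1\le2.03z+\frac{140}{z^2}.
\]
The right side is convex in $z$.
It is less than $50.3$ at $z=1.73$ and less than $55.01$ at $z=27$, so we have a contradiction.

\subsection*{Case 2: $z>27$}
Here $e^\ell/\ell>27^3=19683$, while $e^{12.4}/12.4<19600$, so $\ell>12.4$.
Take $\eta=2/(3z^2)$.
Then $\eta<1/6$ and $\eta Q>36\ell>60$, so \eqref{params} holds.
By \eqref{ford} we may take $X=76.2\exp(4.45\eta^{3/2}L)L^{2/3}$, which exceeds $1/\eta=\frac32(L/\ell)^{2/3}$.
Since $\eta^{3/2}L=(2/3)^{3/2}\ell$, we have
\begin{align*}
\log X&=\big(4.45(\tfrac23)^{3/2}+\tfrac23\big)\ell+\log76.2\le3.09\ell+4.34,\\
\log(1/\eta)&=\tfrac23\ell-\tfrac23\log\ell+\log\tfrac32\le\tfrac23\ell-1.27.
\end{align*}
Inequality \eqref{mainineq} now gives $Q\le133+\frac32z^2(33.39\ell+41.3)$.
On dividing by $\ell z^2$ we find that
\[
55.1\le50.085+\frac{61.95}{\ell}+\frac{133}{\ell z^2}<50.085+4.996+0.015=55.096.
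\]
This is again a contradiction, and Theorem~\ref{Main} is proved.\qed

\section{Future work}\label{secFuture}

The parameters above were chosen to be easy to check.
Both cases are tightest where they meet, near $\log t=2.4\cdot10^5$.
The bounds of \cite{Yang} on lines closer to $\sigma=1$ would move this point higher, and should lower the constant at the cost of further cases.
We have not tried to recover the asymptotic constant $48.1588$ of \cite[Thm.~1.2]{MTY}, which calls for a better polynomial than \eqref{poly}, or the classical region of \cite[Thm.~1.3]{MTY}.
It would also be natural to try the kernel \eqref{Kdef} for Dirichlet $L$-functions and Dedekind zeta-functions.

\end{document}
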